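\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain} \newtheorem{theorem}{Theorem}[section]
\theoremstyle{plain} \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition} \newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Small unions of skeletons via binary expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chang, Cs\"ornyei, H\'era and Keleti that determines how small the Hausdorff dimension of a compact set can be if it contains a scaled copy of the $k$-skeleton of a given polytope around each point of a $d$-dimensional compact set. For cubes this was Thornton's conjecture. The centers and the scaling factors are written down explicitly, as two binary series with the same digits.
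\end{abstract}

\maketitle

\section{Introduction}

A subset of $\R^n$ that contains a sphere around every point must have positive Lebesgue measure. This is due to Stein \cite{St} for $n\ge3$, and to Bourgain \cite{Bo} and Marstrand \cite{Mar} for $n=2$. Keleti, Nagy and Shmerkin \cite{KNS} found that squares behave very differently. Among other things, they showed that the vertices of axis-parallel squares around all points of a suitable $d$-dimensional compact planar set fit into a compact set of Hausdorff dimension $\max(d-1,0)$. Thornton \cite{Th} conjectured that for the $k$-skeleton of a cube in $\R^n$, that is, the union of its $k$-dimensional faces, the optimal value is $\max(d-1,k)$. Chang, Cs\"ornyei, H\'era and Keleti \cite[Theorem~2.1]{CCHK} proved the conjecture, and solved the problem for every polytope and every position of the origin. Their result is Theorem~\ref{t:main} below; see \cite{Ke} for a survey.

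The proof in \cite{CCHK}, which is the only one we know in this generality, has three parts. A slicing inequality gives the lower estimate. The set of centers is found as a compact subset of an intersection of Falconer's sets with large intersection properties \cite{Fa94}. The scaling factors then come from a Baire category argument in a space of compact sets, a method taken further in \cite{BFK}.

In this paper we prove the whole theorem without any of these tools. We start from the following observation. If $p$ is a point of a face $F$, then passing from $x+rF$ to $(x-\delta p)+(r+\delta)F$ is a dilation about the point $x+rp$. So the center moves, but the affine hull of the face stays where it was. We generate all centers and scaling factors at once by adding up such moves, one for each binary digit, and we let the faces take turns in supplying the points $p$. The only estimates needed are two counts of digits.

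Several ingredients are borrowed. The closest earlier construction is the splicing of \cite[Section~3.3]{KNS}, which treats the vertices of a square. From there we take the rapidly growing blocks of digits, and the mass distribution argument that loses a constant factor in each block. Meeting different requirements at different scales goes back at least to Davies, Marstrand and Taylor \cite{DMT}, and it also underlies the discrete digit constructions in \cite{KNS,Th}. As in \cite{CCHK}, we study each face by projecting along it. The lower estimate $d-1$ is the argument of \cite{KNS,Th}, and the use of countably many translates for the lower estimate $d$ is adapted from the packing dimension estimate in \cite{Th}. What we add is the pair of series \eqref{e:series}, in which each block is expanded in a basis adapted to one face. The other results of \cite{CCHK}, on prescribed sets of centers, typical arrangements and rotated copies, are not reproved here.

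\medskip
Let us fix the terminology. For $S\subset\R^n$, $x\in\R^n$ and $r>0$, we call $x+rS$ a \emph{scaled copy of $S$ centered at $x$}. We write $\dim$ for Hausdorff dimension, and we use only the following textbook facts about it (see \cite[Chapters 2, 4 and 7]{Fa03}). It is monotone and countably stable, Lipschitz maps do not increase it, and $\dim(E\times\R^m)\le\dim E+m$. Finally, by the \emph{mass distribution principle}, $\dim C\ge\alpha$ if $C$ carries a Borel probability measure that gives mass $O(2^{-\alpha u})$ to every ball of radius $2^{-u}$, $u=1,2,\ldots$.

\section{Scaled copies}

\begin{theorem}[\cite{CCHK}]\label{t:main}
Let $0\le k<n$, let $S$ be the $k$-skeleton of a polytope in $\R^n$, and let $d\in[0,n]$. Consider all pairs of nonempty compact sets $A,C\subset\R^n$ such that $\dim C=d$ and $A$ contains a scaled copy of $S$ centered at each point of $C$. The minimum of $\dim A$ over these pairs is
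\begin{itemize}
\item[(i)] $\max(d-1,k)$, if no $k$-dimensional face has $0$ in its affine hull;
\item[(ii)] $\max(d,k)$, if some $k$-dimensional face has $0$ in its affine hull.
\end{itemize}
\end{theorem}

From now on, a \emph{face} means a $k$-dimensional face. All we use about $S$ is that it is the union of finitely many faces, each of which is compact and has nonempty interior in its $k$-dimensional affine hull.

We begin with the lower estimates. Let $A,C$ be a pair as in the theorem. Clearly $\dim A\ge k$. Fix $y\in S$. For each $x\in C$ there is an $r$ with $x+ry\in A$, so $C$ lies in the image of $A\times\R$ under the linear map $(z,r)\mapsto z-ry$. Hence $\dim A\ge d-1$.

In case (ii), take a face $F$ whose affine hull is a linear subspace, and let $Q$ be a countable dense subset of this subspace. For every $r>0$ the set $rF$ has nonempty interior in the subspace, so it meets $Q$. Thus for each $x\in C$ there is a $q\in Q$ with $x+q\in A$. In other words, $C\subset\bigcup_{q\in Q}(A-q)$, and so $\dim A\ge d$.

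\medskip
Now we construct a pair that attains these bounds. For a face $F$, let $l(F)$ be the dimension of its linear span. Then $l(F)=k$ if the affine hull of $F$ contains $0$, and $l(F)=k+1$ otherwise. For each $F$, fix a basis of $\R^n$ \emph{whose first $l(F)$ vectors are points of $F$}.

Cut the positive integers into consecutive \emph{blocks}, the $j$-th of which ends at $j!$, and assign the faces to the blocks in cyclic order. For $t\ge1$, let $p_{t,1},\ldots,p_{t,n}$ be the basis of the face assigned to the block containing $t$, and let
$$
n_t=\lfloor td\rfloor-\lfloor (t-1)d\rfloor\in\{\lfloor d\rfloor,\lceil d\rceil\}.
$$
Let $\Omega$ be the compact product space of all families $\eps=(\eps_{t,h})$ of \emph{digits} $\eps_{t,h}\in\{0,1\}$, indexed by $t\ge1$ and $1\le h\le n_t$. We call $t$ the \emph{level} of $\eps_{t,h}$. Note that exactly $\lfloor bd\rfloor$ digits have level at most $b$. Define
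\begin{equation}\label{e:series}
x(\eps)=-\sum_{t,h}2^{-t}\eps_{t,h}\,p_{t,h},\qquad
r(\eps)=1+\sum_{t,h}2^{-t}\eps_{t,h},
\end{equation}
and let
$$
C=\{x(\eps):\eps\in\Omega\},\qquad
A=\bigcup_{\eps\in\Omega}\bigl(x(\eps)+r(\eps)S\bigr).
$$
Both series converge uniformly, so $C$ and $A$ are compact, being continuous images of $\Omega$ and $\Omega\times S$. Since $r(\eps)\ge1$, the set $A$ contains a scaled copy of $S$ centered at each point of $C$.

We will bound dimensions from above as follows. Let $(w_{t,h})$ be a bounded family of vectors, indexed like the digits, and let $N(b)$ be the number of pairs $(t,h)$ with $t\le b$ and $w_{t,h}\ne0$. The set
\begin{equation}\label{e:E}
E=\Bigl\{\sum_{t,h}2^{-t}\eps_{t,h}\,w_{t,h}:\eps\in\Omega\Bigr\}
\end{equation}
is covered by at most $2^{N(b)}$ balls of radius $O(2^{-b})$, centered at the possible partial sums over $t\le b$. Therefore
\begin{equation}\label{e:cover}
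\dim E\le\liminf_{b\to\infty}\frac{N(b)}{b}.
\end{equation}

\begin{lemma}\label{l:centers}
The set $C$ has dimension $d$.
\end{lemma}

Before proving the lemma, we use it to finish the proof of the theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
It remains to bound $\dim A$ from above. Fix a face $F$, and let $l=l(F)$ and $A_F=\bigcup_{\eps\in\Omega}(x(\eps)+r(\eps)F)$. Let $U$ be the $k$-dimensional linear subspace parallel to $F$, and let $\pi$ be the orthogonal projection onto $U^\perp$. Then $\pi(F)$ is a single point $v$, and by \eqref{e:series}, for every $y\in F$,
$$
\pi\bigl(x(\eps)+r(\eps)y\bigr)=v+\sum_{t,h}2^{-t}\eps_{t,h}\bigl(v-\pi(p_{t,h})\bigr).
$$
Hence $A_F\subset v+E+U$, where $E\subset U^\perp$ is the set \eqref{e:E} with $w_{t,h}=v-\pi(p_{t,h})$. It follows that $\dim A_F\le k+\dim E$.

Suppose that the $j$-th block $\{a+1,\ldots,b\}$ is assigned to $F$, where $j\ge2$, so that $a/b=1/j$. For $t$ in this block and $h\le l$ we have $p_{t,h}\in F$, and thus $w_{t,h}=0$. Consequently,
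$$
N(b)\le na+\sum_{t=1}^b\max(n_t-l,0)\le na+b\max(d-l,0).
$$
For the second inequality, recall that $l$ is an integer. If $d\le l$, then $n_t\le l$ for all $t$ and the sum is $0$. If $d>l$, then $n_t\ge l$ for all $t$ and the sum is $\lfloor bd\rfloor-bl$.

Infinitely many blocks are assigned to $F$, so \eqref{e:cover} gives $\dim E\le\max(d-l,0)$. We obtain
$$
\dim A_F\le\max(d+k-l(F),\,k).
$$
In case (i) every face has $l(F)=k+1$, and in case (ii) every face has $l(F)\ge k$. Since $A$ is the union of the finitely many sets $A_F$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:centers}]
Applying \eqref{e:cover} with $w_{t,h}=-p_{t,h}$ gives $\dim C\le d$. For the reverse inequality, choose the digits by independent fair coin tosses, and let $\mu$ be the distribution of $x(\eps)$.

Let $x_b(\eps)$ be the partial sum of the series $x(\eps)$ over $t\le b$, with $x_0(\eps)=0$. Put $c=1+n\max|p_{t,h}|$, so that $|x(\eps)-x_b(\eps)|\le(c-1)2^{-b}$. Each of our finitely many bases generates a lattice. Choose $M$ so that no closed ball of radius $c$ contains more than $M$ points of any one of these lattices.

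Let $B$ be a ball with center $z$ and radius $2^{-u}$, where $u$ belongs to the $j$-th block. If $x(\eps)\in B$, then
\begin{equation}\label{e:near}
|x_b(\eps)-z|\le c\,2^{-b}\qquad\text{for all } b\le u.
\end{equation}
We count the choices of the digits of level at most $u$ that satisfy \eqref{e:near}. The blocks divide $\{1,\ldots,u\}$ into $j$ intervals. Let $\{a+1,\ldots,b\}$ be one of them, let $p_1,\ldots,p_n$ be the basis used on it, and suppose that the digits of level at most $a$ have already been chosen. Setting $\eps_{t,h}=0$ for $h>n_t$, we have
$$
2^b\bigl(x_a(\eps)-x_b(\eps)\bigr)=\sum_{h=1}^n\Bigl(\sum_{t=a+1}^b2^{b-t}\eps_{t,h}\Bigr)p_h.
$$
This is a point of the lattice generated by $p_1,\ldots,p_n$. By \eqref{e:near}, it lies within distance $c$ of the already known point $2^b(x_a(\eps)-z)$, so there are at most $M$ possibilities for it. Each possibility determines the digits of levels $a+1,\ldots,b$, because they are the binary digits of its integer coordinates.

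Going through the $j$ intervals in order, we see that at most $M^j$ of the $2^{\lfloor ud\rfloor}$ equally likely choices satisfy \eqref{e:near}. Hence
$$
\mu(B)\le M^j\,2^{-\lfloor ud\rfloor}.
$$
Since $u\ge(j-1)!$, we have $j/u\to0$ as $u\to\infty$. So $\mu(B)=O(2^{-\alpha u})$ for every $\alpha<d$, and the mass distribution principle gives $\dim C\ge d$.
\end{proof}

\begin{remark}
The same construction gives the upper estimate in the countable version of the theorem, \cite[Corollary~2.5]{CCHK}. That is, if $S$ is covered by affine subspaces $V_1,V_2,\ldots$ and $l_i=\dim\Span V_i$, then for each $d\in[0,n]$ there are a compact set $C$ with $\dim C=d$ and a set $A$ containing a scaled copy of $S$ centered at each point of $C$, such that
$$
\dim A\le\sup_i\bigl(\dim V_i+\max(d-l_i,0)\bigr).
$$
Use the $V_i$ in place of the faces, and assign each of them to infinitely many blocks. Choose $\lambda_i>0$ with $\lambda_i(1+|p|)\le1$ for every vector $p$ of the basis of $V_i$, and in both series \eqref{e:series} multiply the terms from the blocks of $V_i$ by $\lambda_i$. Then each family $(w_{t,h})$ is still bounded, the same terms vanish, and we can take $c=n+1$. The lattice of $V_i$ is scaled by $\lambda_i$, and $M^j$ becomes $M_1\cdots M_j$, where $M_j$ depends only on the subspace assigned to the $j$-th block. Both proofs now apply if the $j$-th block ends at $t_j$ instead of $j!$, where $t_j$ grows so fast that $t_{j-1}/t_j\to0$ and $\log(M_1\cdots M_j)/t_{j-1}\to0$.
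\end{remark}

\end{document}
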